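# A short proof of the linearization of finite-strain poro-visco-elasticity with degenerate mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of van Oosterhout states that, under small loading, weak solutions of finite-strain poro-visco-elasticity with degenerate mobility converge to the solution of the linear, small-strain system. A shorter and self-contained proof is given. A single test function with a pole shows that the concentration stays in a compact subinterval of $(0,\infty)$. There the mobility does not degenerate and the energy is convex up to a quadratic term, so one Gronwall estimate gives all bounds and the limit can be read off. Neither Moser iteration nor geometric rigidity is needed, and no energy inequality is assumed.

## 1 Introduction

Poro-visco-elasticity describes a deformable solid through which some species diffuses. In a reference domain $\Omega\subset\mathbb R^d$, the deformation $\chi$ and the concentration $c\ge0$ solve

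$$
\begin{aligned}
-\operatorname{div}\big(\sigma_{\rm el}(\nabla\chi,c)+\sigma_{\rm vi}(\nabla\chi,\nabla\dot\chi,c)-\operatorname{div}\mathfrak h(\mathrm D^2\chi)\big)&=\varepsilon f_*,\\
\dot c-\operatorname{div}\big(\mathcal M(\nabla\chi,c)\nabla\mu\big)&=0 .
\end{aligned}\tag{1.1}
$$

The elastic stress $\sigma_{\rm el}=\partial_F\Phi$ and the chemical potential $\mu=\partial_c\Phi$ come from a free energy $\Phi(F,c)$. Further, $\sigma_{\rm vi}$ is a Kelvin–Voigt stress and $\mathfrak h=\partial_G\mathscr H$ is a hyperstress. The mobility $\mathcal M\sim c^m$ degenerates at $c=0$. The existence theory for this model is due to van Oosterhout and Liero [OL].

The main theorem of [O] (Theorem 2.9 there) concerns the limit $\varepsilon\to0$. It asserts that $(\chi-\mathrm{id})/\varepsilon$ and $(c-c_{\rm eq})/\varepsilon$ converge to the unique solution of

$$
\begin{aligned}
-\operatorname{div}\big(\mathbb Ce(u)+\mathbb K\rho+\mathbb De(\dot u)\big)&=f_*,\\
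\dot\rho-\operatorname{div}(\mathbb M\nabla\mu_*)&=0,\qquad \mu_*=\mathbb K:e(u)+\mathbb L\rho ,
\end{aligned}\tag{1.2}
$$

and that the fluxes converge as well. Related linearization results are [DNP] for static elasticity, [MS] for plasticity, [FK] for visco-elasticity, and [BFK, BFKM] for thermo-visco-elasticity.

The proof in [O] first bounds $c$ from above by Moser iteration, in three ranges of the exponents. It takes an energy inequality from the regularized time-discrete scheme of [OL], and combines it with geometric rigidity and a generalized Korn inequality. Since $c$ is not bounded away from zero there, the limit of the flux is then identified through interpolation estimates for the derivative of $\mathcal M\mu$.

We replace these steps by two implications. If $\mathrm D^2\chi$ is small in an integral norm, then $c$ stays away from both $0$ and $\infty$. If $c$ stays away from $0$ and $\infty$ and $\nabla\chi$ is close to $I$, then the energy is $O(\varepsilon^2)$, which makes $\mathrm D^2\chi$ and $\nabla\chi-I$ small. Continuity in time closes the argument. After that, all coefficients are bounded and converge in measure to constants. The boundedness theorem for large loads [O, Thm. 2.5] is neither used nor reproved.

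Several ingredients have predecessors. Confining a solution by a singular integrand is an idea from thin-film and Cahn–Hilliard equations [BF, EG]. Lemma 3.1, which justifies nonlinear test functions for every weak solution, is a renormalization property in the sense of [DL]. On the torus, a closely related result is due to Fehrman and Gess [FG, Thm. 4.3]. Chain rules for energies that are convex up to a quadratic term are used for second-grade materials in [MR], and a positive lower bound for the temperature is proved, by a different method, in [BFKM]. The hyperstress and the symmetries of the limit tensors are treated as in [FK, MS, O].

Section 2 contains the assumptions and the theorem. The pointwise bounds for $c$ are proved in Section 3, and the theorem in Section 4. The Appendix, which the main proof does not use, covers initial concentrations that may vanish.

## 2 Mathematical setting and main result

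### 2.1 Notation

Let $\Omega$ be a bounded Lipschitz domain, and let $\Gamma_D\subset\partial\Omega$ have positive surface measure. We write $Q_\tau=(0,\tau)\times\Omega$, $Q=Q_T$, $\|\cdot\|_q=\|\cdot\|_{L^q(\Omega)}$ and $e(u)=\frac12(\nabla u+\nabla u^\top)$. We also set
$$\mathsf B_\delta=\{F\in\mathbb R^{d\times d}:|F-I|\le\delta\},\qquad \mathsf B=\mathsf B_{1/2}.$$

The space $W^{2,p}_0$ consists of the fields in $W^{2,p}(\Omega;\mathbb R^d)$ that vanish on $\Gamma_D$, and $V$ is its closure in $H^1(\Omega;\mathbb R^d)$. Under the density property used implicitly in [O], $V$ is the space of all $H^1$ fields vanishing on $\Gamma_D$. Korn's inequality gives $\|\phi\|_{H^1}\le C_K\|e(\phi)\|_2$ on $V$.

Constants $C,\lambda>0$ may change from line to line. They do not depend on $\varepsilon$, on $\tau\le T$, or on the solution.

### 2.2 The finite-strain model

We make the following assumptions. The bounds are required for $F\in\mathsf B$ only.

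**(H1)** $\mathscr H$ is convex and $C^1$, and $\mathscr H(0)=0$. For some $p>\max\{d,2\}$, we have $\mathscr H(G)\ge\lambda|G|^p$ and $|\mathfrak h(G)|\le C|G|^{p-1}$.

**(H2)** $\mathcal M$ is continuous and symmetric, and $\lambda c^mI\le\mathcal M(F,c)\le Cc^mI$ for some $m>0$.

**(H3)** $\Phi$ is frame indifferent and $C^2$ on $\mathrm{GL}^+(d)\times(0,\infty)$. Both $\Phi$ and $\mathrm D\Phi$ vanish at $(I,c_{\rm eq})$, where $c_{\rm eq}>0$. Moreover,
$$\lambda(c^{-1}+c^r)\le\partial^2_{cc}\Phi\le C(c^{-1}+c^r),\qquad|\partial^2_{Fc}\Phi|\le Cc^\alpha,$$
with $r\ge-1$, $m+r\ge0$ and $-m/2\le\alpha\le1+r$.

**(H4)** $\sigma_{\rm vi}(F,\dot F,c)=\mathcal D(F,c)\dot F$. The tensor $\mathcal D$ is symmetric and continuous at $(I,c_{\rm eq})$, and
$$\lambda|F^\top U+U^\top F|^2\le\mathcal D(F,c)U:U\le C|F^\top U+U^\top F|^2 .$$

**(H5)** The loading, which comprises body and surface forces, is $\varepsilon\ell_*$ with $\ell_*\in L^2(0,T;V^*)$.

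**Remark 2.1.** These conditions follow from (A1)–(A3), (A5), (L2)–(L4) and (L6) of [O]. Case I of (A3) is the case $r=-1$, in which $m\ge1$ and $m+\alpha<1$ give $\alpha<0$. Cases IIa and IIb both imply $\alpha<1+r$. The normalization $\mathscr H(0)=0$ is implicit in [O], since the scaled energy is unbounded without it. The no-flux condition (L1) is built into (2.2) below. The differentiability of the mobility, (L5), is not needed.

As in [O], the expression $\mathcal M\nabla\mu$ stands for
$$j:=\mathcal M(\nabla\chi,c)\big(\partial^2_{Fc}\Phi\,\mathrm D^2\chi+\partial^2_{cc}\Phi\,\nabla c\big),\qquad\nabla c:=\tfrac2mc^{1-m/2}\nabla c^{m/2},$$
on $\{c>0\}$, and $j:=0$ on $\{c=0\}$.

**Definition 2.2 (Weak solution, finite strain).** A pair $(\chi,c)$ is a weak solution of (1.1) with initial data $(\chi_0,c_0)$ if

- $\chi-\mathrm{id}\in L^\infty(0,T;W^{2,p}_0)\cap H^1(0,T;V)$ and $\chi(0)=\chi_0$;
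- $0\le c\in L^\infty(0,T;L^1(\Omega))$ and $\nabla c^{m/2},\nabla c^{m/2+1+r}\in L^2(Q)$;
- for a.e. $t$, all $\phi\in W_0^{2,p}$ and all $\psi\in C^1(\overline\Omega)$,

$$\int_\Omega(\sigma_{\rm el}+\sigma_{\rm vi}):\nabla\phi+\mathfrak h(\mathrm D^2\chi)\,\vdots\,\mathrm D^2\phi\,dx=\varepsilon\langle\ell_*(t),\phi\rangle,\tag{2.1}$$

$$\int_\Omega(c(t)-c_0)\psi\,dx=-\int_{Q_t}j\cdot\nabla\psi .\tag{2.2}$$

Every weak solution in the sense of [O, Def. 2.3] has these properties. Since $c(t)\le2\|c(t)\|_1/|\Omega|$ on at least half of $\Omega$, Poincaré's inequality shows that $c^{m/2}$ and $c^{m/2+1+r}$ belong to $L^2(0,T;H^1(\Omega))$.

### 2.3 Passage to small strains

For weak solutions $(\chi_\varepsilon,c_\varepsilon)$ with fluxes $j_\varepsilon$, put
$$u_\varepsilon=\frac{\chi_\varepsilon-\mathrm{id}}\varepsilon,\qquad\rho_\varepsilon=\frac{c_\varepsilon-c_{\rm eq}}\varepsilon,\qquad\mu_{*,\varepsilon}=\frac{\mu_\varepsilon}\varepsilon .$$
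The initial data are rescaled in the same way, and we assume:

**(H6)** $u_{0,\varepsilon}\rightharpoonup u_0$ in $V$ and $\rho_{0,\varepsilon}\rightharpoonup\rho_0$ in $L^2(\Omega)$. Moreover, $\|\mathrm D^2\chi_{0,\varepsilon}\|_p^p\le C\varepsilon^2$, and $a\le c_{0,\varepsilon}\le b$ for constants $0<a\le c_{\rm eq}\le b$.

**Remark 2.3.** In [O], the pair $(u_0,\rho_0)\in W^{2,p}_0\times L^\infty(\Omega)$ of (L7) is introduced as the limit of $(u_{0,\varepsilon},\rho_{0,\varepsilon})$, without naming a topology. Convergence in this space, even weak\* convergence, implies (H6) for small $\varepsilon$. The Appendix treats the wider reading in which $a=0$ is allowed.

Let $\mathbb C,\mathbb K,\mathbb L,\mathbb D,\mathbb M$ be the values of $\partial^2_{FF}\Phi,\partial^2_{Fc}\Phi,\partial^2_{cc}\Phi,\mathcal D,\mathcal M$ at $(I,c_{\rm eq})$. At $F=I$, the Lagrangian and Eulerian mobilities agree.

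**Definition 2.4 (Weak solution, small strain).** A weak solution of (1.2) is a pair
$$u\in H^1(0,T;V),\qquad\rho\in L^\infty(0,T;L^2(\Omega))\cap H^1(0,T;H^1(\Omega)^*)$$
with initial values $(u_0,\rho_0)$, such that $\mu_*=\mathbb K:e(u)+\mathbb L\rho\in L^2(0,T;H^1(\Omega))$ and

$$\int_Q\big(\mathbb Ce(u)+\mathbb K\rho+\mathbb De(\dot u)\big):\nabla\phi=\int_0^T\langle\ell_*,\phi\rangle\,dt,\tag{2.3}$$

$$\int_0^T\langle\dot\rho,\psi\rangle\,dt+\int_Q\mathbb M\nabla\mu_*\cdot\nabla\psi=0\tag{2.4}$$

for all $\phi\in L^2(0,T;V)$ and $\psi\in L^2(0,T;H^1(\Omega))$.

**Theorem 2.5 (cf. [O, Thm. 2.9]).** *Assume (H1)–(H6), and let $(\chi_\varepsilon,c_\varepsilon)$ be any sequence of weak solutions of (1.1) with $\varepsilon\to0$.*

*(i) Along a subsequence,*
$$
\begin{aligned}
u_\varepsilon&\overset*\rightharpoonup u&&\text{in }L^\infty(0,T;H^1(\Omega;\mathbb R^d))\cap H^1(0,T;H^1(\Omega;\mathbb R^d)),\\
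\rho_\varepsilon&\overset*\rightharpoonup\rho&&\text{in }L^\infty(0,T;L^2(\Omega))\cap H^1(0,T;H^1(\Omega)^*),\\
\mathcal M(\nabla\chi_\varepsilon,c_\varepsilon)\nabla\mu_{*,\varepsilon}&\rightharpoonup\mathbb M\nabla\mu_*&&\text{in }L^2(Q),
\end{aligned}
$$
*where $(u,\rho)$ is a weak solution of (1.2).*

*(ii) The weak solution of (1.2) is unique. Hence the whole sequence converges.*

## 3 Pointwise bounds for finite-strain solutions

Throughout this section, $(\chi,c)$ is a weak solution with $\nabla\chi\in\mathsf B$ on $Q_\tau$. We first show that truncations of $c$ are admissible test functions. This needs an argument, because $j$ is not yet known to be square integrable.

**Lemma 3.1 (Chain rule).** *Let $\beta\in C^1([0,\infty))$, with $\beta'$ Lipschitz, constant near $0$, and constant near $\infty$. Then, for a.e. $t<\tau$,*
$$\int_\Omega\beta(c(t))-\beta(c_0)\,dx=-\int_{Q_t}j\cdot\nabla\beta'(c).$$

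*Proof. Step 1: The flux.* Put
$$n=\max\{m,1\},\qquad w=c^{n/2},\qquad W=c^{m/2}+c^{m/2+1+r}.$$
By (H3), $m\le n\le m+2+2r$. Hence $w$ and $\psi:=\beta'(c)$ are Lipschitz functions of $W$, and belong to $L^2(0,\tau;H^1(\Omega))$. By (H2) and (H3),
$$|j|\le Cc^{m/2}\big((1+W)|\mathrm D^2\chi|+|\nabla W|\big).$$
Since $H^1(\Omega)\subset L^{2p/(p-2)}(\Omega)$, we can write $j=c^{m/2}g$ with $g\in L^2(Q_\tau)$.

*Step 2: Averaging.* Let $k_h$ be the centred Gaussian density on $\mathbb R^d$ with covariance $h^2I$. For $z\in\mathbb R^d$, define a weight and a probability measure on $\Omega$ by
$$Z(z)=\int_\Omega k_h(x-z)\,dx,\qquad d\pi_z(x)=\frac{k_h(x-z)}{Z(z)}\,dx .$$
Set $c_h(z)=\int c\,d\pi_z$ and $\psi_h=k_h*\beta'(c_h)$. Testing (2.2) with $k_h(\cdot-z)$ gives
$$Z(z)\,\dot c_h(z)=-\int_\Omega j\cdot\nabla k_h(x-z)\,dx .$$
We multiply by $\beta'(c_h(z))$ and integrate in $z$ and in time:

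$$\int_{\mathbb R^d}\big(\beta(c_h(t))-\beta(c_h(0))\big)Z\,dz=-\int_{Q_t}g\cdot c^{m/2}\nabla\psi_h .\tag{3.1}$$

For $i\in\{1,2\}$ and $f\in L^i(\mathbb R^d)$, inserting $f(z)$ between $f(x)$ and $f(x')$ shows that

$$\int_{\mathbb R^d}\iint|f(x)-f(x')|^i\,d\pi_z(x)\,d\pi_z(x')\,Z\,dz\le2^i\int_{\mathbb R^d}k_h(\xi)\,\|f(\cdot+\xi)-f\|^i_{L^i(\mathbb R^d)}\,d\xi.\tag{3.2}$$

Take $i=1$, and let $f$ be $c(t)$ or $c_0$, extended by zero. Then
$$\int_\Omega\int_{\mathbb R^d}k_h(x-z)\,|c_h(z)-c(x)|\,dz\,dx\to0\qquad(h\to0).$$
As $\beta$ and $\beta'$ are Lipschitz, the left side of (3.1) has the desired limit, and $\psi_h\to\psi$ boundedly in measure on $Q_\tau$.

*Step 3: A weighted gradient bound.* For $A,A'\ge0$ we have
$$(1+A)\,|\beta'(A'^2)-\beta'(A^2)|\le C|A'-A|,\qquad A^{n-1}|A'-A|\le|A'^n-A^n| .$$
For the first inequality, note that $A\mapsto\beta'(A^2)$ is bounded, Lipschitz, and constant on some $[L,\infty)$. If $A>2L$, then either the left side vanishes or $|A'-A|\ge A/2$.

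Take $A=\sqrt{c(x)}$ and $A'=\sqrt{c_h(z)}=\|\sqrt c\|_{L^2(\pi_z)}$. Then $|A'-A|\le\|\sqrt c-A\|_{L^2(\pi_z)}$ and $A^m\le A^{n-1}(1+A)$. Therefore
$$c(x)^{m/2}\,|\beta'(c_h(z))-\psi(x)|\le CA^{n-1}\|\sqrt c-A\|_{L^2(\pi_z)}\le C\|w-w(x)\|_{L^2(\pi_z)} .$$
Since $\int\nabla k_h=0$ and $\int|\nabla k_h|^2/k_h=d/h^2$, the Cauchy–Schwarz inequality gives
$$|\nabla\psi_h(x)|^2\le\frac d{h^2}\int_{\mathbb R^d}k_h(x-z)\,|\beta'(c_h(z))-\psi(x)|^2\,dz .$$
We combine the last two estimates and apply (3.2), with $i=2$, to an $H^1(\mathbb R^d)$-extension of $w$. This yields
$$\int_\Omega c^m|\nabla\psi_h|^2\,dx\le C\|w\|^2_{H^1(\Omega)} .$$

Thus $c^{m/2}\nabla\psi_h=\nabla(c^{m/2}\psi_h)-\psi_h\nabla c^{m/2}$ is bounded in $L^2(Q_\tau)$. By Step 2, it converges to $c^{m/2}\nabla\psi$ in distributions, and hence weakly in $L^2(Q_\tau)$. So the right side of (3.1) also has the desired limit. ∎

**Lemma 3.2 (Confinement).** *Let $0\le a\le c_0\le b$ with $b>0$. There are $q>2$ and $\eta>0$, independent of $\tau$ and of the solution, such that*
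$$\int_0^\tau\|\mathrm D^2\chi\|_p^{2q}\,dt\le\eta\qquad\Longrightarrow\qquad\frac a2\le c\le2b\quad\text{a.e. in }Q_\tau .$$

*Proof.* Define $\sigma$ by
$$\frac2p+\frac{2-2/q}\sigma+\frac2q=1 .$$
As $q\to\infty$, we have $\sigma\to2p/(p-2)$. Since $p>d$, we can fix $q$ so large that $H^1(\Omega)\subset L^\sigma(\Omega)$.

For the upper bound let $s=(c-b)_+/b$. For the lower bound, if $a>0$, let $s=2(a-c)_+/a$. In both cases it suffices to show that $s<1$ a.e. For $0<\theta<1$, define $\Theta$ and $v$ by
$$\Theta(0)=\Theta'(0)=0,\qquad\Theta''(s)=(1-s)^{-2q-2}\,\mathbf 1_{(0,\theta)}(s),\qquad v=(1-\min\{s,\theta\})^{-q}.$$
All constants below are independent of $\theta$. We have

$$|\nabla v|^2=q^2\Theta''(s)|\nabla s|^2,\qquad\Theta''(s)\le v^{2+2/q},\qquad v^2\le C(1+\Theta(s)).\tag{3.3}$$

The last bound holds because $v^2=1+2qs+2q(2q+1)\Theta(s)$ for $s\le\theta$, and $\Theta$ is increasing.

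On $\{0<s<1\}$, the concentration lies in a fixed compact subset of $(0,\infty)$. There, (H2), (H3) and Young's inequality give
$$j\cdot\nabla c\ge\lambda|\nabla c|^2-C|\mathrm D^2\chi|^2 .$$
Apply Lemma 3.1 to $\beta(c)=\Theta(s)$. The function $Y=1+\int_\Omega\Theta(s)\,dx$ has an absolutely continuous representative with $Y(0)=1$, and by (3.3),
$$\dot Y+\lambda\|\nabla v\|_2^2\le C\int_\Omega|\mathrm D^2\chi|^2v^{2+2/q}\,dx .$$
By the Hölder, Sobolev and Young inequalities, the right side is at most
$$C\|\mathrm D^2\chi\|_p^2\,\|v\|_\sigma^{2-2/q}\,\|v\|_2^{4/q}\le\lambda\|v\|_{H^1}^2+C\|\mathrm D^2\chi\|_p^{2q}\,\|v\|_2^4 .$$
Since $\|v\|_2^2\le CY$, there is a constant $C_1$ such that
$$\dot Y\le C_1Y+C_1\|\mathrm D^2\chi\|_p^{2q}\,Y^2,\qquad\text{so}\qquad\frac d{dt}\frac{e^{C_1t}}Y\ge-C_1e^{C_1T}\|\mathrm D^2\chi\|_p^{2q}.$$
With $\eta=(2C_1e^{C_1T})^{-1}$ we obtain $Y\le2e^{C_1T}$. Consequently,
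$$|Q_\tau\cap\{s\ge1\}|\le(1-\theta)^{2q}\int_{Q_\tau}v^2\le C(1-\theta)^{2q}.$$
Letting $\theta\to1$ completes the proof. ∎

## 4 Limit passage to the linear system

We use the classical chain rule for convex functionals.

**Lemma 4.1 ([B, Lemme 3.3]).** *Let $X$ be a Hilbert space, and let $\mathcal E:X\to(-\infty,\infty]$ be proper, convex and lower semicontinuous. Let $U\in H^1(0,\tau;X)$ and $\xi\in L^2(0,\tau;X^*)$ satisfy $\xi(t)\in\partial\mathcal E(U(t))$ for a.e. $t$. Then $\mathcal E\circ U$ is absolutely continuous on $[0,\tau]$, with derivative $\langle\xi,\dot U\rangle$ a.e.*

### 4.1 A priori estimates

Fix $0<\delta\le\min\{\frac12,\frac1{2C_K}\}$ and put $K=\mathsf B_\delta\times[a/2,2b]$. If the field $F$ takes values in $\mathsf B_\delta$ and $\phi\in V$, then

$$\|F^\top\nabla\phi+\nabla\phi^\top F\|_2\ge2\|e(\phi)\|_2-2\delta\|\nabla\phi\|_2\ge C_K^{-1}\|\phi\|_{H^1}.\tag{4.1}$$

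On $K$, the Hessian of $\Phi$ is bounded and $\partial^2_{cc}\Phi\ge\lambda$. Hence
$$\Psi(F,c)=\Phi(F,c)+\tfrac\Lambda2|F-I|^2$$
is uniformly convex on $K$ for a large constant $\Lambda$. As $\Psi$ and $\mathrm D\Psi$ vanish at $(I,c_{\rm eq})$,

$$\lambda\big(|F-I|^2+|c-c_{\rm eq}|^2\big)\le\Psi(F,c)\le C\big(|F-I|^2+|c-c_{\rm eq}|^2\big)\quad\text{on }K.\tag{4.2}$$

**Lemma 4.2 (A priori estimates).** *For small $\varepsilon$, we have $(\nabla\chi_\varepsilon,c_\varepsilon)\in K$ a.e. in $Q$, and*

$$\sup_{[0,T]}\Big(\|u_\varepsilon\|^2_{H^1}+\|\rho_\varepsilon\|_2^2+\varepsilon^{-2}\|\mathrm D^2\chi_\varepsilon\|_p^p\Big)+\int_0^T\|\dot u_\varepsilon\|_{H^1}^2+\|\nabla\mu_{*,\varepsilon}\|_2^2\,dt\le C.\tag{4.3}$$

*Proof.* We drop the index $\varepsilon$ and write $y=\chi-\mathrm{id}$.

*Step 1: Confinement up to a time $\tau$.* The function $y$ is bounded in $W^{2,p}$ and continuous in $H^1$, and $W^{2,p}$ embeds compactly in $C^1(\overline\Omega)$. So $\nabla y$ is continuous on $\overline Q$, and
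$$N(t)=\max\Big\{\frac1\delta\max_{[0,t]\times\overline\Omega}|\nabla y|,\ \frac1\eta\int_0^t\|\mathrm D^2y\|_p^{2q}\Big\}$$
is continuous on $[0,T]$. By (H6) and Morrey's inequality

$$\|\nabla y\|_\infty\le C\big(\|\nabla y\|_2+\|\mathrm D^2y\|_p\big),\tag{4.4}$$

we have $N(0)\le C\varepsilon^{2/p}<1$ for small $\varepsilon$.

Let $\tau>0$ satisfy $N(\tau)\le1$. By Lemma 3.2, $(\nabla\chi,c)\in K$ a.e. in $Q_\tau$. Hence $c$ and $\mu$ belong to $L^2(0,\tau;H^1(\Omega))$, and $j=\mathcal M\nabla\mu\in L^2(Q_\tau)$ holds in the usual sense. By density, (2.2) gives $\dot c\in L^2(0,\tau;H^1(\Omega)^*)$ and

$$\langle\dot c,\psi\rangle=-\int_\Omega j\cdot\nabla\psi\,dx\qquad\text{for all }\psi\in H^1(\Omega).\tag{4.5}$$

*Step 2: Energy balance.* On $X=V\times H^1(\Omega)^*$ define
$$\mathcal E(y,c)=\int_\Omega\Psi(I+\nabla y,c)+\mathscr H(\mathrm D^2y)\,dx$$
if $(y,c)\in W^{2,p}_0\times L^2(\Omega)$ and $(I+\nabla y,c)\in K$ a.e. Otherwise set $\mathcal E=\infty$. This functional is convex. Its sublevel sets are bounded, closed and convex in $W^{2,p}_0\times L^2(\Omega)$. They are therefore weakly compact, and hence closed in $X$.

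For a.e. $t<\tau$, the convexity of $\Psi$ and $\mathscr H$, together with (2.1), gives
$$\mathcal E(y+\phi,c+\varrho)-\mathcal E(y,c)\ge\varepsilon\langle\ell_*,\phi\rangle+\int_\Omega(\Lambda\nabla y-\sigma_{\rm vi}):\nabla\phi\,dx+\langle\varrho,\mu\rangle$$
for all $(\phi,\varrho)\in X$. Indeed, the left side is infinite unless $\phi\in W^{2,p}_0$ and $\varrho\in L^2(\Omega)$. The right side defines a subgradient in $L^2(0,\tau;X^*)$. By Lemma 4.1 and (4.5), $E(t)=\mathcal E(y(t),c(t))$ satisfies

$$\dot E+\int_\Omega\sigma_{\rm vi}:\nabla\dot y+j\cdot\nabla\mu\,dx=\varepsilon\langle\ell_*,\dot y\rangle+\Lambda\int_\Omega\nabla y:\nabla\dot y\,dx.\tag{4.6}$$

Using (H2), (H4), (4.1), (4.2) and Young's inequality, we find
$$\dot E+\lambda\|\dot y\|_{H^1}^2+\lambda\|\nabla\mu\|_2^2\le CE+C\varepsilon^2\|\ell_*\|_{V^*}^2 .$$
Moreover, $E(0)\le C\varepsilon^2$ by (H1), (H6) and (4.2). Gronwall's lemma now gives (4.3) on $[0,\tau]$.

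*Step 3: Continuation.* By Step 2 and (4.4), $N(\tau)\le1$ implies $N(\tau)\le C\varepsilon^{2/p}$. For small $\varepsilon$, the continuous function $N$ therefore never takes the value $1$. So we may choose $\tau=T$. ∎

### 4.2 Limit passage $\varepsilon\to0$

*Proof of Theorem 2.5(i).* By Lemma 4.2, $j_\varepsilon/\varepsilon$ is bounded in $L^2(Q)$. By (4.5), $\dot\rho_\varepsilon$ is then bounded in $L^2(0,T;H^1(\Omega)^*)$. So a subsequence of $(u_\varepsilon,\rho_\varepsilon)$ converges to some $(u,\rho)$ in the stated sense. Evaluation at $t=0$ is weakly continuous on $H^1(0,T;X)$, so the limit has initial values $(u_0,\rho_0)$.

Since $\mathrm D\Phi(I,c_{\rm eq})=0$,

$$\frac1\varepsilon(\sigma_{\rm el},\mu_\varepsilon)=H_\varepsilon\,(\nabla u_\varepsilon,\rho_\varepsilon),\qquad H_\varepsilon=\int_0^1\mathrm D^2\Phi(I+s\varepsilon\nabla u_\varepsilon,\,c_{\rm eq}+s\varepsilon\rho_\varepsilon)\,ds.\tag{4.7}$$

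The pair $(\nabla\chi_\varepsilon,c_\varepsilon)$ takes values in $K$ and tends to $(I,c_{\rm eq})$ in $L^2(Q)$. Hence $H_\varepsilon$, $\mathcal D(\nabla\chi_\varepsilon,c_\varepsilon)$ and $\mathcal M(\nabla\chi_\varepsilon,c_\varepsilon)$ are uniformly bounded, and converge in measure to $\mathrm D^2\Phi(I,c_{\rm eq})$, $\mathbb D$ and $\mathbb M$. By dominated convergence, multiplication by such coefficients preserves weak convergence in $L^2(Q)$. Thus, in $L^2(Q)$,
$$\frac{\sigma_{\rm el}}\varepsilon\rightharpoonup\mathbb C\nabla u+\mathbb K\rho,\qquad\frac{\sigma_{\rm vi}}\varepsilon\rightharpoonup\mathbb D\nabla\dot u,\qquad\mu_{*,\varepsilon}\rightharpoonup\mu_*:=\mathbb K:\nabla u+\mathbb L\rho .$$
By (4.3), also $\nabla\mu_{*,\varepsilon}\rightharpoonup\nabla\mu_*$, and so $j_\varepsilon/\varepsilon\rightharpoonup\mathbb M\nabla\mu_*$. The hyperstress disappears, because
$$\varepsilon^{-1}\|\mathfrak h(\mathrm D^2\chi_\varepsilon)\|_{p/(p-1)}\le C\varepsilon^{-1}\|\mathrm D^2\chi_\varepsilon\|_p^{p-1}\le C\varepsilon^{1-2/p}\to0 .$$

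Let $U$ be skew-symmetric. Frame indifference gives $\mathrm D\Phi(e^{sU},c_{\rm eq})=0$ for all $s$, and differentiating at $s=0$ gives $\mathbb CU=0$ and $\mathbb K:U=0$. By (H4), $\mathbb DU=0$ as well. Hence $\nabla u$ and $\nabla\dot u$ may be replaced above by their symmetric parts.

We now divide (2.1) and (4.5) by $\varepsilon$, integrate in time, and let $\varepsilon\to0$. This gives (2.4), and (2.3) for $\phi\in L^2(0,T;W_0^{2,p})$. These test functions are dense in $L^2(0,T;V)$. ∎

### 4.3 Uniqueness of the small-strain solution

*Proof of Theorem 2.5(ii).* By linearity, let $(u,\rho)$ be a weak solution with zero data. Testing (2.3) with $\dot u$ at a.e. time and using Korn's inequality gives
$$\|\dot u\|_{H^1}\le C\big(\|u\|_{H^1}+\|\rho\|_2\big)\le C\big(\|u\|_{H^1}+\|\mu_*\|_2\big),$$
where the second step uses $\mathbb L>0$. Next, $\mu_*$ belongs to $L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*)$, and $\mu_*(0)=0$. By (2.4),
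$$\frac12\frac d{dt}\|\mu_*\|_2^2=\langle\dot\mu_*,\mu_*\rangle=\int_\Omega\mu_*\,\mathbb K:e(\dot u)-\mathbb L\,\mathbb M\nabla\mu_*\cdot\nabla\mu_*\,dx\le C\|\mu_*\|_2\|\dot u\|_{H^1}.$$
Hence $Y=\|u\|_{H^1}^2+\|\mu_*\|_2^2$ satisfies $\dot Y\le CY$ and $Y(0)=0$. So $u$ and $\mu_*$ vanish, and with them $\rho$. ∎

## 5 Appendix

If the initial concentrations are only bounded from above, the same proof works after changing the energy near $c=0$.

**Proposition 5.1.** *Theorem 2.5 remains true with $a=0$ in (H6), provided that $\sigma_{\rm el}$ is bounded on $\mathsf B\times[0,2b]$.*

The proviso holds whenever $\alpha>-1$, by integrating $\partial^2_{Fc}\Phi$ in $c$. The only other case admitted in [O] is $\alpha=-1$, $m\ge2$. There the bound is implicit in the Taylor estimate for $\partial_F\Phi$ in [O, Sect. 4.2].

*Proof. Step 1: The modified energy.* Let $c_1=c_{\rm eq}/4$, and let $\vartheta$ be smooth with $\vartheta=0$ on $[0,c_1]$ and $\vartheta=1$ on $[2c_1,\infty)$. Define $\beta\in C^1([0,\infty))$ by
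$$\beta=\Phi(I,\cdot)\ \text{ on }[c_1,\infty),\qquad\beta''(c)=(c/c_1)^m\,\partial^2_{cc}\Phi(I,c)\ \text{ on }(0,c_1).$$
In Section 4.1, take instead
$$\Psi(F,c)=\beta(c)+\vartheta(c)\big(\Phi(F,c)-\Phi(I,c)\big)+\tfrac\Lambda2|F-I|^2 .$$

For small $\delta$, uniform continuity on $\mathsf B\times[c_1,2b]$ gives $\lambda c^{m-1}\le\partial^2_{cc}\Psi\le Cc^{m-1}$ on $\mathsf B_\delta\times(0,2b]$. For large $\Lambda$, the $C^1$ function $\Psi$ is then convex on $K$, and uniformly convex where $c\ge c_1$. Since $\beta\ge\beta(c_1)>0$ on $[0,c_1]$, estimate (4.2) still holds.

*Step 2: A priori estimates.* Lemma 3.2 allows $a=0$, so again $(\nabla\chi,c)\in K$ on $Q_\tau$ if $N(\tau)\le1$. The function $\tilde\mu=\partial_c\Psi(\nabla\chi,c)$ is a Lipschitz function of $(\nabla\chi,c^{m/2})$, and so belongs to $L^2(0,\tau;H^1(\Omega))$. Define $R$ and $P$ by
$$j=\widetilde{\mathcal M}\nabla\tilde\mu+R,\qquad\partial_F\Psi=\sigma_{\rm el}+\Lambda\nabla y+P,\qquad\text{where }\widetilde{\mathcal M}=\frac{\partial^2_{cc}\Phi}{\partial^2_{cc}\Psi}\,\mathcal M .$$
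On $\{c=0\}$, where $j=\nabla\tilde\mu=0$ a.e., we put $\widetilde{\mathcal M}=I$. Then $\lambda I\le\widetilde{\mathcal M}\le CI$, and the terms containing $\nabla c$ cancel in $R$.

Outside $S=\{c<2c_1\}$ we have $\tilde\mu=\mu$, $\widetilde{\mathcal M}=\mathcal M$, $R=0$ and $P=0$. On $S$ we have $|P|\le C$ and, since $m+\alpha\ge0$, also $|R|\le C|\mathrm D^2\chi|$. In particular $j\in L^2(Q_\tau)$. By (4.2) and $|G|^2\le1+|G|^p$,
$$|S(t)|+\|P\|_2^2+\|R\|_2^2\le C\big(|S(t)|+\|\mathrm D^2\chi\|_p^p\big)\le CE .$$

The balance (4.6) now holds with $\tilde\mu$ in place of $\mu$, and with the extra term $\int_\Omega P:\nabla\dot y\,dx$ on the right. Young's inequality absorbs $P$ and $R$ into $CE$. So Lemma 4.2 holds with $\tilde\mu_\varepsilon/\varepsilon$ in place of $\mu_{*,\varepsilon}$, and
$$|S_\varepsilon|+\|R_\varepsilon\|^2_{L^2(Q)}\le C\varepsilon^2 .$$

*Step 3: The limit.* The functions $R_\varepsilon/\varepsilon$ and $\mathbf 1_{S_\varepsilon}(\sigma_{\rm el},\tilde\mu_\varepsilon)/\varepsilon$ are bounded in $L^2(Q)$ and vanish outside $S_\varepsilon$. Hence they tend weakly to zero. Outside $S_\varepsilon$, formula (4.7) applies. The coefficients $\mathbf 1_{Q\setminus S_\varepsilon}H_\varepsilon$ and $\widetilde{\mathcal M}_\varepsilon$ are uniformly bounded, and converge in measure to $\mathrm D^2\Phi(I,c_{\rm eq})$ and $\mathbb M$. The argument of Section 4.2 therefore applies with $\tilde\mu_\varepsilon$ and $\widetilde{\mathcal M}_\varepsilon$. Section 4.3 is unchanged. ∎

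## References

[B] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[BF] F. Bernis, A. Friedman, Higher order nonlinear degenerate parabolic equations, *J. Differential Equations* 83 (1990).

[BFK] R. Badal, M. Friedrich, M. Kružík, Nonlinear and linearized models in thermoviscoelasticity, *Arch. Ration. Mech. Anal.* 247 (2023); arXiv:2203.02375.

[BFKM] R. Badal, M. Friedrich, M. Kružík, L. Machill, Positive temperature in nonlinear thermoviscoelasticity and the derivation of linearized models, arXiv:2407.02035.

[DL] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).

[DNP] G. Dal Maso, M. Negri, D. Percivale, Linearized elasticity as Γ-limit of finite elasticity, *Set-Valued Anal.* 10 (2002).

[EG] C. M. Elliott, H. Garcke, On the Cahn–Hilliard equation with degenerate mobility, *SIAM J. Math. Anal.* 27 (1996).

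[FG] B. Fehrman, B. Gess, Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular drift, *Invent. Math.* 234 (2023); arXiv:1910.11860, whose numbering we use.

[FK] M. Friedrich, M. Kružík, On the passage from nonlinear to linearized viscoelasticity, *SIAM J. Math. Anal.* 50 (2018).

[MR] A. Mielke, T. Roubíček, Thermoviscoelasticity in Kelvin–Voigt rheology at large strains, *Arch. Ration. Mech. Anal.* 238 (2020).

[MS] A. Mielke, U. Stefanelli, Linearized plasticity is the evolutionary Γ-limit of finite plasticity, *J. Eur. Math. Soc.* 15 (2013).

[O] W. J. M. van Oosterhout, Linearization of finite-strain poro-visco-elasticity with degenerate mobility, arXiv:2408.15151.

[OL] W. J. M. van Oosterhout, M. Liero, Finite-strain poro-visco-elasticity with degenerate mobility, WIAS Preprint 3027 (2023).
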